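\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bQ}{\mathbf{Q}}

\begin{document}

\title{Unbounded enhancement of Fulde-Ferrell pairing by mass imbalance
in the mean-field theory of Fermi-Fermi mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fermi-Fermi mixtures are candidates for Fulde-Ferrell-Larkin-Ovchinnikov
(FFLO) pairing in three dimensions, because mean-field calculations give a
transition temperature $T_c$ that rises with the mass ratio $r$. However,
this trend has been known only numerically and at moderate $r$. Here we solve
the one-plane-wave mean-field theory analytically at large $r$, throughout
the BCS-BEC crossover and with phase separation treated by global
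minimization. We show that the enhancement is unbounded and determine its
growth law. At unitarity the highest $T_c$ is asymptotically
$0.148\sqrt r\,T_F$, where $T_F$ is the Fermi temperature for the average
mass, and it is reached at polarization $9/10$. When the interaction is
optimized as well, the highest $T_c$ is of exact order $r^{2/3}T_F$, which is
attained on the BEC side of the resonance.
\end{abstract}

\maketitle

Ultracold Fermi gases allow the interaction, the populations and the masses
of two pairing species to be chosen independently. They are therefore a
natural setting for the states of Fulde and Ferrell (FF) \cite{FF} and Larkin
and Ovchinnikov \cite{LO}, in which pairs condense at a nonzero momentum
$\bq$. For equal masses in three dimensions (3D), these states occupy only a
thin low-temperature region of the phase diagram \cite{RS,He07}. This has
drawn attention to heteronuclear mixtures, such as the $^{161}$Dy--$^{40}$K
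and $^{53}$Cr--$^6$Li gases now available \cite{Exp}. Stoof and coworkers
found a Lifshitz point \cite{Stoof09} and crystalline superfluids
\cite{Stoof13} in the unitary $^6$Li--$^{40}$K mixture with a heavy majority.
Wang, Che, Zhang and Chen \cite{Wang} computed the locally stable FF region
for mass ratios $r=m_\up/m_\dn$ up to about 30. They found that, relative to
equal masses, $T_c/T_F$ increases by factors of about 3 for
$^6$Li--$^{40}$K and 7 for $^6$Li--$^{173}$Yb, and they identified the unitary
regime as the most favorable one. Roscher, Braun and Drut \cite{Roscher} also
found an inhomogeneous region that widens with $r$. Other studies have treated
the single-impurity limit \cite{Mathy}, the uniform superfluid transition
beyond mean field \cite{Pini}, and fluctuations around FFLO states
\cite{Fluct}. To our knowledge, it has remained open whether the mean-field
enhancement saturates, and what law it follows if it does not.

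In this paper, we will answer both questions within the theory used in
Ref.~\cite{Wang}. We will obtain its large-$r$ phase diagram at temperatures
of order $\sqrt r\,T_F$, for every scattering length $a$ and every
polarization $0<p<1$. FF pairing occurs at each such $p$. For $p>15/47$ it
sets in through a continuous transition, at a temperature that we give in
closed form, and for smaller $p$ it sets in through phase separation. At
unitarity the maximum of $T_c/T_F$ is $[0.1479+o(1)]\sqrt r$.

We also find that unitarity is not the best choice at large $r$. A stable FF
phase reaches $T\propto r^{2/3}T_F$ at $1/k_Fa\propto r^{1/3}$, and no FF
solution at any interaction strength exceeds this order. The technical parts
of the proofs are given in the Supplemental Information (SI) below.

We consider a homogeneous 3D mixture of heavy ($\up$) and light ($\dn$)
fermions with a contact interaction and an order parameter
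$\Delta e^{i\bq\cdot\mathbf r}$. We set $\hbar$, $k_B$, the volume and
$2m_\up m_\dn/(m_\up+m_\dn)$ equal to 1. Then $1/2m_\up=\eps$ and
$1/2m_\dn=1-\eps$, with $\eps=1/(1+r)$. In terms of the relative momentum
$\bk$ and $\bQ=(1-\eps)\bq$, the two members of a pair have energies
\begin{equation}
\xi_\up=\eps(\bk+\bQ)^2-\mu_\up,\qquad
\xi_\dn=(1-\eps)(\bk-\eps\bq)^2-\mu_\dn .
\end{equation}
Their average is $\xi=(k^2-\mu)/2$, where $\mu=\mu_s-\kappa$,
$\mu_s=\mu_\up+\mu_\dn$, and $\kappa=\eps(1-\eps)q^2$ is the kinetic energy
of the pair. With $E=\sqrt{\xi^2+\Delta^2}$ and $w=E-\xi\ge0$, the
quasiparticle energies are $E_\sigma=\xi_\sigma+w$. The thermodynamic
potential is
\begin{equation}
\Omega=\Omega_0(\Delta,\mu)-T\sum_{\bk,\sigma}\ln(1+e^{-\beta E_\sigma}),
\qquad
\Omega_0=-\frac{\Delta^2}{4\pi a}+\sum_\bk\Big(\frac{\Delta^2}{k^2}-w\Big),
\label{eq:Omega}
\end{equation}
where $\beta=1/T$ and $\sum_\bk=\int d^3k/(2\pi)^3$. The occupations are
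$n_\sigma(\bk)=f_\sigma+v^2(1-f_\up-f_\dn)$, where $f_\sigma=f(E_\sigma)$ is
the Fermi function and $v^2=w/2E$.

By an FF solution we mean a stationary point of $\Omega$ with $\Delta>0$ and
$q\neq0$. Local stability does not exclude phase separation (PS)
\cite{Parish}, so we call a state \emph{stable} only if it minimizes $\Omega$
globally over $(\Delta,\bq)$. At given densities, the equilibrium is a stable
state or a mixture of stable states with common chemical potentials. We follow
the conventions of Ref.~\cite{Wang}: $n=n_\up+n_\dn$, $p=(n_\up-n_\dn)/n$,
$k_F=(3\pi^2n)^{1/3}$, and
$T_F=k_F^2/(m_\up+m_\dn)=2\eps(1-\eps)k_F^2$. It is convenient to define
\begin{equation}
s=\frac{n_\dn}{n_\up-n_\dn}=\frac{1-p}{2p},\qquad
x=\frac{2\Delta_0\sqrt\eps}{T},\qquad u=\frac{\eps Q^2}{T}.
\end{equation}
Here $(\Delta_0,\mu_0)$ solves $\partial_\Delta\Omega_0=0$ and
$-\partial_\mu\Omega_0=n_\dn$. It is the usual ground state of the balanced
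gas with pair density $n_\dn$ \cite{Leggett}.

The origin of the enhancement can be read off from $E_\up$. At $q=0$ and large
$k$, $E_\up+\mu_\up\simeq\eps k^2+\Delta^2/k^2$. This has a roton-like minimum
of height $2\Delta\sqrt\eps$ at $k\propto r^{1/4}k_F$. The existence of such a
minimum, even on the BEC side, was noted by Parish \emph{et al.}
\cite{Parish}. When $x$ is of order one, the unpaired heavy atoms form a
\emph{classical} gas around the minimum. Their large momenta give a normal
density that can exceed the total mass density. A negative superfluid density
is the known signal that the uniform polarized (Sarma) superfluid is unstable
toward an FF state \cite{WuYip,HeJin}. Here it arises far above the Fermi
temperature of the heavy atoms.

This picture becomes exact as $r\to\infty$. We show in SI~A that all global
minima have $\Delta\to\Delta_0$ and bounded $u$. Up to a constant,
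$\Omega/(n_\dn T)$ then reduces to
\begin{equation}
G(u)=u-y\,\Phi(u),\qquad
\Phi(u)=\Phi(u;x)=\int\frac{d^3t}{\pi^{3/2}}
\exp\Big[-(\mathbf t+\sqrt u\,\hat{\mathbf z})^2-\frac{x^2}{4t^2}\Big].
\label{eq:G}
\end{equation}
The parameter $y$ is proportional to the heavy fugacity, and the density of
unpaired atoms is $n_\dn y\Phi(u)$.

The shape of $\Phi$ can be determined completely. Performing the angular
integral and expanding in $u$ gives
\begin{equation}
\Phi(u)=e^{-u}\sum_{j\ge0}c_j\frac{u^j}{j!},\qquad
c_j=\frac{2(x/2)^{j+3/2}K_{j+3/2}(x)}{\Gamma(j+3/2)},
\end{equation}
where $K_\alpha$ is the modified Bessel function. The derivatives $\Phi'$ and
$\Phi''$ have the same form, with $c_j$ replaced by $b_j=c_{j+1}-c_j$ and by
$b_{j+1}-b_j$. The recurrence
$K_{\alpha+1}=K_{\alpha-1}+(2\alpha/x)K_\alpha$ yields
\begin{equation}
b_j=\frac{2(x/2)^{j+5/2}K_{j+1/2}(x)}{\Gamma(j+5/2)}>0,\qquad
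b_{j+1}-b_j=\frac{b_j}{2j+5}
\Big[x\,\frac{K_{j-1/2}(x)}{K_{j+1/2}(x)}-4\Big].
\label{eq:b}
\end{equation}
Thus $\Phi$ increases from $\Phi(0)=(1+x)e^{-x}$ to 1, with
$\Phi'(0)=x^2e^{-x}/3$. The function
$K_\alpha(x)=\int_0^\infty e^{-x\cosh t}\cosh\alpha t\,dt$ is strictly
log-convex in $\alpha$. Hence the Bessel ratio in Eq.~(\ref{eq:b}) decreases
strictly with $j$, from 1 at $j=0$ toward 0. For $x\le4$ this gives
$\Phi''<0$ for all $u>0$. For $x>4$ the coefficients change sign exactly once,
say at $j=j_0$. Then $u^{-j_0}e^u\Phi''$ is strictly decreasing, and $\Phi$ is
first convex and then concave.

Let $u_*=0$ for $x\le4$. For $x>4$, let $u_*$ be the unique positive root of
$\Phi(u)-\Phi(0)=u\Phi'(u)$, which lies in the concave part. If
$y\Phi'(u_*)<1$, the minimum of $G$ is at $u=0$. If $y\Phi'(u_*)>1$, it is at
the unique root $u>u_*$ of $y\Phi'(u)=1$. At equality, $0$ and $u_*$ are
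degenerate. Imposing the density condition $y\Phi(u)=1/s$ leads to two
boundaries,
\begin{equation}
s_+(x)=\frac{\Phi'(u_*)}{\Phi(0)},\qquad s_-(x)=\frac{\Phi'(u_*)}{\Phi(u_*)}.
\end{equation}

We can now state the phase diagram, which is proved in SI~A. \emph{Fix $0<p<1$
and $x>0$. Let $r\to\infty$, with $\gamma=1/k_Fa$ bounded below and
$\gamma^3/r\to0$. For all sufficiently large $r$, the equilibrium state is}
\begin{equation}
\begin{array}{ll}
\text{a single Sarma phase, with } q=0 \text{ exactly,} & \text{if } s>s_+(x),\\
\text{PS between a Sarma phase and an FF phase,} & \text{if } s_-(x)<s<s_+(x),\\
\text{a single stable FF phase,} & \text{if } s<s_-(x).
\end{array}
\label{eq:diagram}
\end{equation}
In the FF phase, $u$ tends to the unique root $u>u_*$ of $\Phi'(u)/\Phi(u)=s$.
At fixed $\gamma$ this means $q\propto r^{1/4}k_F$. The interaction strength
enters only through the temperature scale $\Delta_0\sqrt\eps$.

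For $x\le4$ the two boundaries coincide, $s_\pm=x^2/[3(1+x)]$, and the
Sarma--FF transition is continuous. Solving for $x$, we obtain
\begin{equation}
\frac{T_c}{T_F}=\frac{\Delta_0}{k_F^2}\,\frac{\sqrt r}{x_c}\,[1+o(1)],\qquad
x_c=\frac{3s+\sqrt{9s^2+12s}}{2}.
\label{eq:Tc}
\end{equation}
This line ends at a tricritical point, $x=4$ and $p=15/47$, whose position is
the same for every interaction strength. For smaller $p$, Eq.~(\ref{eq:Tc}) is
a lower bound on the temperature up to which an FF component is present,
because $s_+\ge\Phi'(0)/\Phi(0)$. FF pairing therefore extends over the entire
heavy-majority range of polarizations.

At unitarity, $\Delta_0=0.3432\,(1-p)^{2/3}k_F^2$ and $\mu_0=1.721\Delta_0$
\cite{Leggett}. Along the transition line, $1-p=2x_c^2/(2x_c^2+3x_c+3)$. Thus
$T_c$ is proportional to $x_c^{1/3}(2x_c^2+3x_c+3)^{-2/3}$, which is largest
at $x_c=1/2$, i.e., at $p=9/10$. SI~B excludes any higher stable FF state,
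including states at parametrically higher $T$ or with $p$ depending on $r$.
\emph{The highest temperature of a single stable FF phase at unitarity, over
all polarizations, is}
\begin{equation}
T_c^{\max}=[0.1479+o(1)]\sqrt r\;T_F .
\label{eq:max}
\end{equation}
The maximum lies deep inside the paired region, at $\Delta\simeq\Delta_0$, and
cannot be found from the instability of the normal state. In absolute terms
$T_c^{\max}\propto k_F^2/\sqrt{m_\up m_\dn}$. At fixed density, it is thus
raised by choosing a lighter minority, and lowered by choosing a heavier
majority.

On the BEC side, $\Delta_0\simeq[4(1-p)\gamma/3\pi]^{1/2}k_F^2$, so $T_c$
keeps growing with $\gamma$. For $^6$Li--$^{40}$K the stable FF phase ends
near $\gamma=0.55$ \cite{Wang}, but at large $r$ it persists for all
$\gamma\ll r^{1/3}$. To make use of this, take $p=9/10$ and $x=1$, so that
$s=1/18<s_-=1/6$. Suppose that for every integer $j$ there were an $r_j\ge j$
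at which the equilibrium for $\gamma=r_j^{1/3}/j$ is not a single FF phase.
This sequence would contradict Eq.~(\ref{eq:diagram}). Hence for some fixed
$j$ the FF phase is stable at $\gamma=r^{1/3}/j$ for all large $r$, and its
temperature is proportional to $r^{2/3}T_F$. Conversely, SI~B shows that every
FF solution, stable or not, has $T\le Cr^{2/3}T_F$. \emph{There are therefore
constants $c,C>0$ such that, for all large $r$,}
\begin{equation}
c\,r^{2/3}\le\sup_{p,\,a}\frac{T_c}{T_F}\le C\,r^{2/3}.
\label{eq:23}
\end{equation}

The approach to these limits is slow. At unitarity and $p=9/10$, the next
order is (SI~C)
\begin{equation}
T_c/T_F=0.1479\sqrt r-0.305+O(r^{-1/4}).
\label{eq:corr}
\end{equation}
The second term is about 40\% of the first for $^6$Li--$^{173}$Yb and 80\% for
$^6$Li--$^{40}$K. The asymptotic laws explain the trend seen for these
mixtures, but they do not replace a numerical solution there.

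Finally, we comment on the scope of these results. Allowing crystalline order
parameters can only lower the free energy. For $s<s_+(x)$, every uniform state
and every mixture of uniform states lies strictly above the equilibrium in
Eq.~(\ref{eq:diagram}). The lower bounds in
Eqs.~(\ref{eq:Tc})--(\ref{eq:23}) therefore also apply to nonuniform pairing
in the unrestricted mean-field theory. Our upper bounds concern one plane wave
only. Effects beyond mean field are not included. The temperatures found here
exceed the Bose condensation temperature of free pairs, so they should not be
read as the true onset of superfluidity. Fluctuations have also been argued to
remove FFLO long-range order in isotropic gases \cite{Fluct}, and Efimov
physics sets in at $r>13.6$ \cite{Petrov}.

In summary, mass imbalance enhances the mean-field FF transition temperature
without bound. The growth is $0.148\sqrt r\,T_F$ at unitarity and of order
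$r^{2/3}T_F$ at the optimal interaction strength. The FF phase in question is
globally stable against phase separation within the one-plane-wave theory, and
its boundaries follow from the single function $\Phi$.

\section*{Supplemental Information}

We use units with $n=1$ and define $k_T=\sqrt{T/\eps}$ and
$z=e^{\beta\mu_\up}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and
two-sided bounds up to constants independent of $r$. The constants $c$ and $C$
may change from line to line.

\subsection*{A. Global minimization at large mass ratio}

It suffices to treat sequences along which $\gamma$ tends to a finite limit or
to $+\infty$. Let $W=(\mu_0^2/4+\Delta_0^2)^{1/2}+\mu_0/2$, and write
\begin{equation}
\Delta=D\Delta_0,\qquad \mu_s=\mu_0+\nu W,\qquad
y=\frac{zk_T^3}{8\pi^{3/2}n_\dn},\qquad
\omega(D,\nu)=\frac{\Omega_0(\Delta,\mu_s)}{n_\dn W}.
\end{equation}
We keep $x$ and $y$ in compact subsets of $(0,\infty)$ and $|\nu|\le\nu_0$,
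with $\nu_0$ small. For $\gamma\to\infty$, expanding $w$ in $\Delta^2$ gives
\[
\Omega_0\simeq\frac{\Delta^2}{4\pi}\Big(\sqrt{|\mu|}-\frac1a\Big)
+\frac{\Delta^4}{32\pi|\mu|^{3/2}}.
\]
Then $\Delta_0^2\simeq8\pi n_\dn/a$ and $W\simeq\Delta_0^2a^2$, and
$\omega\to D^4/4-(\nu+1/2)D^2$ with all derivatives on compact sets. For both
types of sequence, our assumptions on $\gamma$ give
\begin{equation}
T\to0,\qquad T/W\to0,\qquad z\to0,\qquad k_T^2\gg|\mu_0|+\Delta_0 .
\label{eq:small}
\end{equation}
The function $\omega$ and its limit are strictly convex in $D^2$, diverge as
$D\to\infty$, and decrease with $\nu$. They have a unique nondegenerate
minimum at some $D_0(\nu)>0$. The scaled pair density
$\rho(\nu)=-\partial_\nu\omega(D_0,\nu)$ is strictly increasing, and
$D_0(0)=\rho(0)=1$.

\emph{Step 1: location of the minimizers.} Let $\Omega_\sigma\le0$ be the two
thermal terms in Eq.~(\ref{eq:Omega}). Since $E_\sigma\ge\xi_\sigma$, each is
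bounded below by its ideal-gas value. In particular, $|\Omega_\up|\le yn_\dn T$
for all $(\Delta,q)$. We claim that every global minimizer has
$D-D_0(\nu)\to0$ and $\kappa/W\to0$.

If $\gamma\to\infty$, then $\mu_\dn\simeq-1/a^2$ and $\Omega_\dn$ is
exponentially small. Thus $\Omega/(n_\dn W)=\omega(D,\nu-\kappa/W)+o(1)$
uniformly, and the claim follows from the properties of $\omega$.

If $\gamma$ has a finite limit, then $\mu_\up=T\ln z\to0$, and the ideal-gas
bound reads $\Omega_\dn\ge\Omega_0(0,\mu_s)-o(1)$. A trial state with $q=0$
gives $\min\Omega\le\min_\Delta\Omega_0(\Delta,\mu_s)$, which is strictly
below $\Omega_0(0,\mu_s)$. Large $\kappa$ is therefore excluded, because
$w\le\Delta^2/(k^2+|\mu|)$ for $\mu\le0$ implies $\Omega_0\ge0$ once
$\mu\le-1/a^2$. Large $\Delta$ is excluded because
$\Omega_0(\Delta,\mu)\ge\Omega_0(\Delta,\mu_s)\to\infty$. On the remaining
compact set, $\eps q\to0$ and uniformly
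\begin{equation}
\Omega=-\frac{\Delta^2}{4\pi a}+\sum_\bk\Big[\frac{\Delta^2}{k^2}
-\max\{w(\Delta,\mu_s-\kappa),\,\mu_s-k^2\}\Big]+o(1).
\end{equation}
Both entries of the maximum are at most $w(\Delta,\mu_s)$, and strictly
smaller if $\Delta,\kappa>0$. The limit thus has the unique minimizer
$D=D_0(\nu)$, $\kappa=0$, which proves the claim.

Near this point,
$\omega(D,\nu-\kappa/W)\ge\omega(D_0,\nu)+c(D-D_0)^2+c\kappa/W$. The light
quasiparticles are gapped there, with $E_\dn\ge c(1+k^2)$. This follows from
$E_\dn=E+\xi-\xi_\up$ at bounded $k$ and from $E_\dn\ge\xi_\dn$ at large $k$.
Hence $\Omega_\dn$ and its derivatives are exponentially small. Since
$\Omega_\up=O(n_\dn T)$, every minimizer has $\kappa=O(T)$, so $u$ is bounded.

\emph{Step 2: the reduced potential.} Put $\bk=k_T\mathbf t$. Then
$e^{-\beta E_\up}=z\exp[-(\mathbf t+\sqrt u\,\hat{\mathbf z})^2-\beta w]$, and
Eq.~(\ref{eq:small}) gives $\beta w\to x^2D^2/4t^2$. We have
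$\partial_\Delta w\le2w/\Delta$, $\partial_\mu w=w/2E$ and $W\lesssim E$, with
similar bounds at second order. Thus the $D$ and $\nu$ derivatives of
$\beta w$ are $O(\beta w)$, and they are controlled by the factor
$e^{-\beta w}$. The angular average of the Gaussian is an entire function of
$u$. Expanding the logarithm in $z$ and using dominated convergence, we find
\begin{equation}
\frac{\Omega}{n_\dn T}=\frac WT\,\omega(D,\nu)-u\,\partial_\nu\omega(D,\nu)
-y\,\Phi(u;xD)+o(1).
\end{equation}
The remainder is small together with its first two derivatives in
$(D,\nu,u,y)$. Because $W/T\to\infty$, there is a unique minimizing $D$ at
each $u$. It equals $D_0(\nu)+O(T/W)$, and its $u$ derivative is $O(T/W)$.
After $D$ is eliminated, the potential differs from a constant plus
$\rho(\nu)u-y\Phi(u;xD_0)$ by $o(1)$, again with two derivatives.
Differentiation with respect to $\mu_s$ and $\mu_\up$ shows that a minimizer
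has light density $n_\dn[\rho(\nu)+o(1)]$ and excess heavy density
$n_\dn[y\Phi(u;xD_0)+o(1)]$.

\emph{Step 3: fixing the densities.} The equilibrium chemical potentials
maximize the concave function
$\mu_sn_\dn+\mu_\up(n_\up-n_\dn)+\min_{\Delta,\bq}\Omega$. Consider the box
$|\nu|\le\nu_0$, $y_1\le y\le y_2$. On the faces $\nu=\pm\nu_0$, every
minimizer has too many or too few light atoms, respectively. Since
$\Phi(0)\le\Phi\le1$, the excess density is too small at $y_1$ and too large
at $y_2$, for suitable fixed $y_1$ and $y_2$. The maximum over the box is
therefore interior, and by concavity it is global. At the maximum, the
prescribed densities are a convex combination of those of the minimizers. This
forces $\nu\to0$, so the reduced potential tends to $G(u)$.

Along a subsequence on which $y$ converges, there are three cases.
\begin{itemize}
\item If $y\Phi'(u_*)<1$, then $1/s=y\Phi(0)<1/s_+$. Since $G'(0)>0$, the
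minimizer at large finite $r$ has $u=0$ exactly.
\item If $y\Phi'(u_*)>1$, then $1/s=\Phi(u)/\Phi'(u)>1/s_-$ with $u>u_*$.
Since $G''(u)>0$, the minimizer at large finite $r$ is unique up to the
direction of $\bq$.
\item If $y\Phi'(u_*)=1$, then $1/s_+\le1/s\le1/s_-$. When both inequalities
are strict, the two nondegenerate minima at $u=0$ and near $u_*$ must both be
present.
\end{itemize}
The three ranges of $s$ are disjoint, which proves Eq.~(\ref{eq:diagram}).

\subsection*{B. Upper bounds on the temperature}

Consider any FF solution, with $\bq$ along $\hat{\mathbf z}$. Stationarity in
$\bq$ gives
\[
\sum_\bk[(\bk+\bQ)n_\up(\bk)-(\bk-\eps\bq)n_\dn(\bk)]=0,
\]
where angular integrals are done first. The $\bk$ gradient of the summand of
$\Omega$ integrates to zero, which gives
\[
\sum_\bk[\eps(\bk+\bQ)n_\up(\bk)+(1-\eps)(\bk-\eps\bq)n_\dn(\bk)]=0.
\]
Together these imply that the heavy current vanishes,
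\begin{equation}
\sum_\bk(k_z+Q)\,n_\up(\bk)=0 .
\label{eq:J}
\end{equation}

We need two elementary facts. First, $f_\up+f_\dn<1$ implies
$\sum_\bk v^2\le n=1$. Second, the direction of $\bk$ enters only through
$\zeta=(\xi_\up-\xi_\dn)/2$, which contains the term $2\eps Qk_z$. Let $F>0$
be a function of $k$ and $\zeta$ with
$|\partial_\zeta\ln F|\le\beta\Lambda(k)$ in all directions. Comparing $k_z$
with $-k_z$ and using $|F_+-F_-|\le\frac12(F_++F_-)|\ln(F_+/F_-)|$, we obtain
\begin{equation}
\Big|\sum_\bk k_zF\Big|\le2\beta\eps Q\sum_\bk\Lambda(k)\,k^2F .
\label{eq:refl}
\end{equation}

\emph{Case $\mu\le0$.} Suppose that $T\ge K\eps^{1/3}$ with $K\ge1$. We have
$\nabla_\bk E_\up=2\eps(\bk+\bQ)-2v^2\bk$ and
$\sum_\bk f_\up\nabla_\bk E_\up=0$. Equation (\ref{eq:J}) then becomes
\begin{equation}
Qn_{\rm p}=-\sum_\bk v^2k_z(rf_\up-f_\dn),\qquad
n_{\rm p}=\sum_\bk v^2(1-f_\up-f_\dn).
\label{eq:np}
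\end{equation}
Equation (\ref{eq:refl}) with $\Lambda=1$ gives
$n_{\rm p}\le2\beta\sum_\bk v^2k^2(f_\up+\eps f_\dn)$.

Put $L^2=|\mu|+\Delta$. Then $w\asymp\Delta^2/(k^2+L^2)$ and
$v^2\asymp\Delta^2/(k^2+L^2)^2$. The bound $\sum_\bk v^2\le1$ gives
$\Delta^2\lesssim L$, hence $w\lesssim1/k$. For $k\ge k_T$ we therefore have
$\beta w\lesssim1$. Since $v^2\le1/2$, also $\sum_\bk f_\sigma\le2$. The
momenta with $k\ge k_T$ and $|\bk+\bQ|\le2k_T$ fill a volume
$\gtrsim k_T^3\gg1$, and on them $E_\up\le CT-\mu_\up$. It follows that
\begin{equation}
z\lesssim k_T^{-3}\ll1 .
\label{eq:z}
\end{equation}
Moreover, $f_\dn>1/2$ only on a set of bounded volume. The shell
$C(1+L)\le k\le2C(1+L)$ therefore gives $n_{\rm p}\gtrsim\Delta^2/(1+L)$. On
the other hand,
\begin{equation}
\sum_\bk\frac{f_\up}{k^2+L^2}\lesssim\min\{k_T^{-2},L^{-2}\}
\lesssim\frac1{k_T(1+L)},\qquad
\sum_\bk\frac{f_\dn}{k^2+L^2}\lesssim\frac1{1+L}.
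\end{equation}
Combining these bounds yields
$1\lesssim\beta/k_T+\beta\eps\le K^{-3/2}+\eps^{2/3}/K$, with a constant
independent of $K$. This is impossible for large $K$, so
$T\lesssim\eps^{1/3}$.

\emph{Case $\mu>0$.} Suppose that $T\ge\tau\sqrt\eps$ for a fixed $\tau>0$. We
will show that
\begin{equation}
T^2\lesssim\eps\,(zk_T^3)\,n_\dn^{1/3},\qquad zk_T^3\lesssim1 .
\label{eq:bound}
\end{equation}
Now $\sum_\bk v^2\gtrsim(\mu+\Delta)^{3/2}$, so $\mu+\Delta\lesssim1$. For
$k\ge k_T\gg1$ we have $v^2\le1/2$ and $\beta w\lesssim\eps/T^2\lesssim1$.
Equation (\ref{eq:z}) follows as before, and hence $\mu_\up<0$ and
$f_\up\le1/2$. Then $n_\dn(\bk)\ge\frac12\max\{v^2,f_\dn\}$. Put
$S=n_\dn^{2/3}$. The first entry of the maximum gives
$w\le\mu+\Delta\lesssim S$. Since $\mu_\dn=\mu+\kappa-\mu_\up>0$, the second
entry gives $\mu_\dn+T\lesssim S$, and so $\kappa\lesssim S$.

We next write Eq.~(\ref{eq:J}) in a form that remains useful as $\Delta\to0$.
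The summand of $\Omega$ for a given $\bk$, without the term $\Delta^2/k^2$,
exceeds its ideal-gas value by $T\ln(1-\Theta)$, where
\begin{equation}
\Theta=\frac{\cosh\beta E-\cosh\beta\xi}{\cosh\beta E+\cosh\beta\zeta}.
\end{equation}
Differentiating with respect to $\xi_\up$ gives the exact identity
\begin{equation}
n_\up(\bk)-f(\xi_\up)=\Theta\,[g-f(\xi_\up)],\qquad
g=\frac1{2E}\Big[\frac{w}{1-e^{-\beta w}}
-\frac{E+\xi}{e^{\beta(E+\xi)}-1}\Big].
\end{equation}
The function $g$ is positive and isotropic. The ideal gas carries no current,
so $\sum_\bk(k_z+Q)\Theta g=\sum_\bk(k_z+Q)\Theta f(\xi_\up)$.

We apply Eq.~(\ref{eq:refl}) to both sides, using
$\partial_\zeta\ln\Theta=\beta(f_\up-f_\dn)$. On the right we may take
$\Lambda=2$. On the left we take for $\Lambda(k)$ the largest value of $f_\up$
or $f_\dn$ over all directions. Since $f_\up\le ze^{-(k-Q)^2/k_T^2}$ and
$f_\dn\le f(\xi_\dn)$, we have uniformly in $k$
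\[
\beta\eps k^2\Lambda(k)\lesssim z(1+\beta\kappa)+\beta\eps S
\lesssim\eps^{1/4}.
\]
Dividing by $Q$, we obtain for small $\eps$
\begin{equation}
\frac12\sum_\bk\Theta g\le\sum_\bk\Theta f(\xi_\up)\,(1+4k^2/k_T^2).
\label{eq:ineq}
\end{equation}

For $k^2\ge CS$ we have $\xi\ge T$ and $|\zeta|\le\xi$. There
$\Theta\gtrsim1-e^{-\beta w}$ and $Eg\gtrsim w/(1-e^{-\beta w})$, so
$\Theta g\gtrsim\Delta^2/k^4$. The left side of Eq.~(\ref{eq:ineq}) is thus
$\gtrsim\Delta^2/\sqrt S$. For the right side we use
\[
\Theta\le\beta(E-|\xi|)\tanh\beta E\lesssim\frac{\beta\Delta^2}{E+T}.
\]
The region $k^2\ge CS$ contributes $\lesssim\beta\Delta^2zk_T$. The remaining
region contributes $\lesssim\beta\Delta^2z\sqrt S\ln(2+S/T)$, which is smaller
because $k_T\gtrsim\eps^{-1/4}$. Hence
$1/\sqrt S\lesssim\beta zk_T=\eps\,zk_T^3/T^2$. This proves
Eq.~(\ref{eq:bound}), and in particular $T\lesssim\sqrt\eps$.

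Since $T_F\asymp\eps$, the two cases together prove the upper bound in
Eq.~(\ref{eq:23}). Neither case restricts $a$ or $p$.

\emph{The constant at unitarity.} At $1/a=0$ the gap equation reads
\[
\sum_\bk\Big[\frac1{k^2}-\frac{1-f_\up-f_\dn}{2E}\Big]=0.
\]
It has no solution with $\mu\le0$, because the summand is then positive. For
$\mu>0$ it implies $\Delta\lesssim\mu$, because the thermal terms can only
reduce $\Delta$.

Take any sequence of stable FF states with $T\ge\tau\sqrt\eps$. By
Eq.~(\ref{eq:bound}), $T\asymp\sqrt\eps$, $zk_T^3\asymp1$ and $n_\dn\asymp1$.
Then $\mu_\up\to0$ and
$n_\dn\le\sum_\bk[v^2+f(\xi_\dn)]\lesssim\mu_s^{3/2}+o(1)$. Together with
$\mu_s\le\mu_\dn\lesssim1$, this gives $\mu_s\asymp1$. Steps 1 and 2 of SI~A
therefore apply along a convergent subsequence.

Because $q\ne0$, the limit satisfies $G'(u)=0$, so $s=\Phi'(u)/\Phi(u)$. If
$x\le4$, concavity of $\Phi$ gives $s\le x^2/[3(1+x)]$, i.e., $x\ge x_c$. The
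temperature is then bounded by Eq.~(\ref{eq:Tc}). If $x>4$, then
$T\le[0.086+o(1)]\sqrt r\,T_F$. This proves the upper bound in
Eq.~(\ref{eq:max}). The lower bound follows from Eq.~(\ref{eq:diagram}) at
$p=9/10$, with $x$ slightly above $1/2$.

\subsection*{C. First correction at unitarity}

For $p>15/47$, the continuous transition is located by the $Q\to0$ limit of
Eq.~(\ref{eq:np}). Fermi statistics gives relative corrections of order
$z=O(\eps^{3/4})$. To this accuracy, the condition is
$n_\dn=(2\beta/3)\sum_\bk v^2k^2f_\up$ with a Boltzmann distribution $f_\up$.

Let $X=2\Delta\sqrt\eps/T$ and $\eta=\mu_0\sqrt\eps/\Delta_0$, and substitute
$k^2-\mu=\Delta t/\sqrt\eps$. Up to $O(\eps)$, the distribution of $t$ is
proportional to $(t+\eta)^{1/2}e^{-X(t+1/t)/2}$, and
$v^2k^2=\Delta\sqrt\eps\,(t+\eta)/t^2$. The integrals are Bessel functions of
argument $X$, and
\begin{equation}
s=\frac X3\,\frac{(1+3\eta/2)K_{1/2}}{K_{3/2}+\eta K_{1/2}/2}+O(\eps^{3/4})
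=\frac{X^2}{3(1+X)}\Big[1+\eta\,\frac{3+2X}{2(1+X)}\Big]+O(\eps^{3/4}).
\end{equation}
Thus $X=x_c[1-\eta(3+2x_c)/(4+2x_c)]$ to first order.

The unpaired atoms also change $\Delta$. Their effect on the number equation
is $O(\eps)$. In the gap equation they shift $1/4\pi a$ by
$\lambda=-\sum_\bk f_\up/2E\simeq-3n_\dn\sqrt\eps/(x_c\Delta_0)$. At the
balanced solution, let
$A=\partial_\Delta^2\Omega_0=-4\partial_\mu^2\Omega_0
=\Delta_0^2\sum_\bk E^{-3}$. Since $\Omega_0$ is homogeneous of degree $5/2$
at unitarity, $\partial_\Delta\partial_\mu\Omega_0=-A\Delta_0/\mu_0$ and
$A(4\Delta_0^2+\mu_0^2)=6n_\dn\mu_0$. Linearizing the gap and number equations
then gives $\Delta/\Delta_0-1=\mu_0\lambda/3n_\dn=-\eta/x_c$. Therefore
\begin{equation}
T_c=\frac{2\Delta_0\sqrt\eps}{x_c}
\Big[1-\eta\,\frac{4-x_c-2x_c^2}{2x_c(2+x_c)}+O(r^{-3/4})\Big].
\end{equation}
Setting $x_c=1/2$ and $\eta\simeq1.721/\sqrt r$ gives Eq.~(\ref{eq:corr}).

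\end{document}
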